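\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
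\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\gr}{gr}

\title{Which perfect obstruction theories come from\\ derived schemes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasi-smooth derived scheme induces a perfect obstruction theory on its classical truncation. We settle the converse problem for complex projective schemes: every perfect obstruction theory on $X$ arises in this way if and only if $\dim X\le 2$.

We also show that the failure cannot always be repaired by changing the obstruction theory. We construct an irreducible projective scheme with a perfect obstruction theory whose virtual class is nonzero, such that every quasi-smooth derived structure on the scheme has strictly smaller virtual dimension. We view obstruction theories as first-order data, like the coordinate changes in Joyce's definition of Kuranishi space.
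\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Perfect obstruction theories were defined by Behrend and Fantechi \cite{BeFa}, alongside the work of Li and Tian \cite{LiTi}, as the data on a moduli space $X$ from which one builds a virtual class $[X]^\vir$. Derived algebraic geometry accounts for the standard examples, since a quasi-smooth derived scheme induces a perfect obstruction theory on its classical truncation \cite[Cor.~1.3]{STV}.

The converse is the \emph{enhancement problem}: is a given perfect obstruction theory induced by a derived scheme? Sch\"urg \cite{Schu} expressed the answer by a sequence of obstruction classes. Jiang and Thomas \cite{JiTh} met the first of these classes, saw no general reason for it to vanish, and assumed that an enhancement exists. We have found in the literature no example where the answer is no, and no description of the schemes for which it is always yes. Appendix \ref{sA} discusses earlier work.

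We prove three results, for schemes over $\C$:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] the answer is always yes if $X$ has coherent cohomological dimension at most two (Theorem \ref{thmA});
\item[(ii)] it is no for some obstruction theory on every quasi-projective scheme which contains a projective threefold (Theorem \ref{thmB}); and
\item[(iii)] there is a virtual class on a projective scheme $X$ which is not the virtual class of any derived structure on $X$ (Theorem \ref{thmC}).
\end{itemize}
The first two give a complete answer for projective schemes.

\begin{thm}
\label{main1}
Let $X$ be a projective scheme. Every perfect obstruction theory on $X$ is induced by a quasi-smooth derived scheme if and only if $\dim X\le2$.
\end{thm}

One might hope to replace a bad obstruction theory by a derived one with the same virtual class. This is possible when $X$ is smooth, using the zero section of the obstruction bundle. Our main result is that it is impossible in general.

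\begin{thm}
\label{main2}
There is an irreducible projective scheme $X$ of dimension $28$ with a perfect obstruction theory of rank $26$ and $[X]^\vir\ne0$ in $A_{26}(X)_{\mathbb Q}$, such that every quasi-smooth derived scheme with truncation $X$ has virtual dimension at most $25$.
\end{thm}

Our view of obstruction theories is suggested by Joyce's definition of Kuranishi space \cite{Joyc1}. Joyce glues charts $(V,F,s)$ by coordinate changes taken up to $O(s^2)$ and homotopies taken up to $O(s)$, and he tests invertibility on tangent complexes. A perfect obstruction theory is first-order data of the same kind. Theorem \ref{main2} rests on two facts proved in \S\ref{s22}. First, such data is \emph{additive}: a smooth family over a product $S_1\times S_2$ has an obstruction theory as soon as it extends over the derived structure of each factor separately. Second, a similar tangent complex test forces a derived structure of the same virtual dimension to be a family over both factors at once. In \S\ref{s3} we build a family for which the obstruction to this is a product $z_1z_2$ of two Koszul homology classes, which first-order data cannot see.

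Every projective scheme has some quasi-smooth enhancement, being the zero scheme of a section of a vector bundle on projective space. So Theorem \ref{main2} cannot be strengthened to exclude all enhancements. We do not decide whether a proper non-projective scheme can have a perfect obstruction theory and no enhancement at all, and we do not treat symmetric obstruction theories.

\section{Obstruction theories and derived enhancements}
\label{s2}

Schemes are separated and of finite type over $\C$. Derived schemes, in the sense of \cite{ToVe}, are written in bold, and have coherent homotopy sheaves. We write $D(\bX)$ for the stable $\infty$-category of quasi-coherent complexes, and $\LL_{\bX}$ for the cotangent complex. All functors are derived, including restriction $G\vert_x$ to a closed point. We put $\pi_jG=H^{-j}(G)$, and call $G$ \emph{$m$-connective} if $\pi_jG=0$ for $j<m$.

Theorems \ref{thmA} and \ref{thmB} will be proved in \S\ref{s41} and \S\ref{s42}.

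\subsection{Kuranishi neighbourhoods and obstruction theories}
\label{s21}

\begin{dfn}
A \emph{Kuranishi neighbourhood} is a triple $(V,F,s)$, with $V$ a smooth scheme, $F\to V$ a vector bundle, and $s$ a section of $F$. Its \emph{derived zero locus} has as structure sheaf the Koszul complex $(\Lambda^\bullet F^*,\iota_s)$.

A derived scheme $\bX$ with truncation $X$ is \emph{quasi-smooth} if it is locally such a zero locus. Equivalently, $\LL_{\bX}\vert_X$ is perfect of amplitude $[-1,0]$, see \cite[\S2.1]{ArGa}. Its rank is the \emph{virtual dimension} $\vdim\bX$. We then call $\bX$ an \emph{enhancement} of $X$.
\end{dfn}

\begin{dfn}
A \emph{perfect obstruction theory} on $X$ is a morphism $\phi:E\to\LL_X$ in $D(X)$, where $E$ is perfect of amplitude $[-1,0]$ and the cone of $\phi$ is $2$-connective \cite{BeFa}. For an enhancement $\bX$, the map $\LL_{\bX}\vert_X\to\LL_X$ is a perfect obstruction theory. We call $\phi$ \emph{derived} if it is isomorphic over $\LL_X$ to one of these.
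\end{dfn}

\begin{rem}
In \cite[\S2.1, \S4.1]{Joyc1}, a morphism from $(V,F,s)$ to $(V',F',s')$ is a pair $(\varphi,\hat\varphi)$ with $\hat\varphi(s)=\varphi^*(s')+O(s^2)$. A homotopy from it to a second morphism is a map $\Lambda:F\to\varphi^*TV'$, taken modulo $O(s)$, which changes $\varphi$ by $\Lambda\cdot s+O(s^2)$ and $\hat\varphi$ by $\Lambda\cdot ds'+O(s)$. On the zero locus these give a chain map and a chain homotopy of the complexes $[F^*\to T^*V]$. The terms $\Lambda^jF^*$ of the Koszul complex with $j\ge2$ never appear.

For instance, let $X$ be smooth and let all the sections $s$ be zero. Then Joyce's gluing data is a vector bundle $F$ and a \v Cech $2$-cocycle $\Lambda_{ijk}$ with values in $F^*\otimes TX$. Its class in $\Ext^2(T^*X,F^*)$ is exactly the data of a perfect obstruction theory with obstruction bundle $F$. On a manifold this class is killed by a partition of unity. On a projective variety it need not vanish.
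\end{rem}

\subsection{Two consequences of working to first order}
\label{s22}

Our first proposition is the additivity property from \S\ref{s1}.

\begin{prop}
\label{prop1}
Let $\bS_1,\bS_2$ be enhancements of projective schemes $S_1,S_2$. Put $\bS=\bS_1\times\bS_2$ and $S=S_1\times S_2$, and let $p:X\to S$ be smooth and projective of relative dimension $r$. Suppose $p$ is the truncation of a smooth morphism $\bX'\to\bS_1\times S_2$, and also of a smooth morphism $\bX''\to S_1\times\bS_2$. Then $X$ has a perfect obstruction theory of rank $\vdim\bS+r$ with $[X]^\vir=p^*[S]^\vir$.
\end{prop}

\begin{proof}
Let $E_i\to L_i$ be the pullback to $X$ of $\LL_{\bS_i}\vert_{S_i}\to\LL_{S_i}$. The complex $\LL_X$ is the cone of the Kodaira--Spencer map
\[
(\kappa_1,\kappa_2):\Omega_{X/S}[-1]\longrightarrow L_1\oplus L_2.
\]
The Kodaira--Spencer map of $\bX'$, restricted to $X$, lifts this to $E_1\oplus L_2$. Hence $\kappa_1$ lifts to $E_1$. In the same way $\kappa_2$ lifts to $E_2$. Together the two lifts give a map $\Omega_{X/S}[-1]\to E_1\oplus E_2$. Let $E$ be its cone.

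Then $E$ is perfect of amplitude $[-1,0]$ and of the stated rank. The induced map $E\to\LL_X$ has the same cone as $E_1\oplus E_2\to L_1\oplus L_2$, so it is a perfect obstruction theory. By construction the triangle $E_1\oplus E_2\to E\to\Omega_{X/S}$ maps to the transitivity triangle of $p$. For such a compatible triple, $[X]^\vir$ is the virtual pullback of $[S]^\vir$, by \cite[Th.~4.8 \& Cor.~4.9]{Mano}. As $p$ is smooth with relative obstruction theory $\Omega_{X/S}$, this is the flat pullback.
\end{proof}

\begin{dfn}
An enhancement $\bS$ of $S$ is \emph{minimal} if the surjection $H^{-1}(\LL_{\bS}\vert_y)\to H^{-1}(\LL_S\vert_y)$ is an isomorphism for every closed point $y\in S$.

The derived zero locus of $(V,F,s)$ is minimal if the components of $s$ are a minimal set of generators of their ideal at every point of $s^{-1}(0)$.
\end{dfn}

The next proposition resembles Joyce's tangent complex test \cite[Th.~2.13]{Joyc1}.

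\begin{prop}
\label{prop2}
Let $\bS$ be a minimal enhancement of $S$, let $p:X\to S$ be smooth of relative dimension $r$, and let $\bX$ be an enhancement of $X$. Then $\vdim\bX\le\vdim\bS+r$. If equality holds, then every morphism $\bp:\bX\to\bS$ with truncation $p$ is smooth.
\end{prop}

\begin{proof}
Let $x\in X$ be a closed point and $y=p(x)$. Since $p$ is smooth, the map
\[
H^0(\LL_{\bS}\vert_y)=T_y^*S\longrightarrow T_x^*X=H^0(\LL_{\bX}\vert_x)
\]
is injective, with cokernel of dimension $r$. We also have
\begin{equation}
\label{eq21}
H^{-1}(\LL_{\bX}\vert_x)\twoheadrightarrow H^{-1}(\LL_X\vert_x)\cong H^{-1}(\LL_S\vert_y)\cong H^{-1}(\LL_{\bS}\vert_y).
\end{equation}
This proves the inequality, and shows that equality holds exactly when \eqref{eq21} is an isomorphism. The map which $\bp$ induces on $H^{-1}$ is a right inverse to \eqref{eq21}, so in the case of equality it is an isomorphism too. Then $\LL_{\bX/\bS}\vert_x$ lies in degree $0$ for all $x$, so $\bp$ is smooth.
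\end{proof}

\subsection{The enhancement problem and dimension}
\label{s23}

\begin{thm}
\label{thmA}
Suppose $H^q(X,\mathcal F)=0$ for all coherent sheaves $\mathcal F$ and all $q\ge3$. Then every perfect obstruction theory on $X$ is derived.
\end{thm}

\begin{thm}
\label{thmB}
Let $X$ be a quasi-projective scheme with ample line bundle $\cO(1)$, and suppose $X$ contains a projective subvariety of dimension three.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] There is a perfect obstruction theory $E=[E^{-1}\to E^0]\to\LL_X$ such that $E^{-1}$ and $E^0$ are sums of line bundles $\cO(-a)$ with $a>0$, and $\det E\cong\cO(d)$ with $d\ne0$.
\item[{\bf(b)}] No such $E$ is isomorphic to $\LL_{\bX}\vert_X$ for any enhancement $\bX$ of $X$.
\end{itemize}
\end{thm}

These two theorems imply Theorem \ref{main1}.

\begin{ex}
\label{exP3}
On $\PP^3$ we have the Koszul resolution
\[
0\longrightarrow\cO(-4)\longrightarrow\cO(-3)^4\longrightarrow\cO(-2)^6\longrightarrow T^*\PP^3\longrightarrow0.
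\]
Let $E=[\cO(-3)^4\oplus\cO(-1)\to\cO(-2)^6]$, where the differential is zero on $\cO(-1)$. Then $E\to T^*\PP^3$ is a perfect obstruction theory of rank one, with obstruction bundle $\cO(4)\oplus\cO(1)$. As $\det E\cong\cO(1)$, it is not derived.
\end{ex}

\begin{cor}
Let $X$ be quasi-projective.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] If $\dim X=3$, then every perfect obstruction theory on $X$ is derived if and only if no three-dimensional irreducible component of $X$ is projective.
\item[{\bf(b)}] In any dimension, for each perfect obstruction theory on $X$ there is a torsor $q:X'\to X$ under a vector bundle, and an enhancement of $X'$ with virtual class $q^*[X]^\vir$.
\end{itemize}
\end{cor}

\begin{proof}
For (a), if no such component is projective then $H^3(X,\mathcal F)=0$ for all coherent $\mathcal F$, by Lichtenbaum's theorem \cite{Klei}. Now apply Theorems \ref{thmA} and \ref{thmB}.

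For (b), choose $X'$ affine, as in Jouanolou \cite{Joua}. The Kodaira--Spencer map $\Omega_{X'/X}[-1]\to q^*\LL_X$ lifts to $q^*E$, since the cone of $\phi$ is connective and $X'$ is affine. As in Proposition \ref{prop1} we get an obstruction theory on $X'$ with virtual class $q^*[X]^\vir$. It is derived by Theorem \ref{thmA}.
\end{proof}

\begin{rem}
Obstruction theories are often defined using $\tau_{\ge-1}\LL_X$ in place of $\LL_X$. Theorems \ref{main2} and \ref{thmB} hold for that definition too, since they concern only the complex $E$ or its rank. Theorem \ref{thmA} uses the full cotangent complex.
\end{rem}

\section{A virtual class induced by no enhancement}
\label{s3}

We now construct the scheme of Theorem \ref{main2}. We define a base $S$ in \S\ref{s31}, and a complex $C$ on $S$ in \S\ref{s32}. In \S\ref{s33} we realize $C$ as the cohomology of a line bundle on a smooth family $X\to S$. Theorems \ref{thmlift} and \ref{thmC} will be proved in \S\ref{s43} and \S\ref{s44}. Signs written $\pm$ depend on conventions and play no role.

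\subsection{The base}
\label{s31}

\begin{dfn}
\label{dfnS}
Let $K=\C[t,u]\otimes\Lambda(e,f,g)$ be the Koszul algebra with
\[
de=t^2,\qquad df=tu,\qquad dg=u^2.
\]
Subscripts $K_j$ denote homological degree. Give $t,u$ \emph{weight} $1$ and $e,f,g$ weight $2$. Then $H_0(K)$ has basis $1,t,u$. As $t^2,u^2$ is a regular sequence, $H_j(K)=0$ for $j\ge2$. The graded Euler characteristic is
\[
(1-q^2)^3/(1-q)^2=1+2q-2q^3-q^4,
\]
so $H_1(K)$ lies in weights $3$ and $4$. The cycle
\[
z=uf-tg\in K_1
\]
is nonzero in homology, since there are no boundaries of weight $3$ in $K_1$. Note also that $d$ is injective on the weight $2$ part of $K_1$.

Give $\PP^9$ homogeneous coordinates $t,u,x_0,\ldots,x_7$. Let $\bT$ be the derived zero locus of the section $(t^2,tu,u^2)$ of $\cO(2)^3$. Its truncation $T$ is the first infinitesimal neighbourhood of $\PP^7$ in $\PP^9$. Take two copies, distinguished by subscripts $1,2$, and set
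\[
P=\PP^9\times\PP^9,\quad \bS=\bT_1\times\bT_2,\quad S=T_1\times T_2,\quad Y=S_{\rm red}=\PP^7\times\PP^7.
\]
Then $\bS$ is a minimal enhancement of $S$, of virtual dimension $12$. The pushforward of $[S]^\vir$ to $P$ is the Euler class of $\cO(2,0)^3\oplus\cO(0,2)^3$, so $[S]^\vir\ne0$ in $A_{12}(S)_{\mathbb Q}$.

Let $\cA$ be the Koszul complex on $P$ which defines $\bS$. The sections of its twists $\cA(n)$, $n\in\mathbb Z^2$, form the bigraded algebra
\[
\Gamma=K[x_0,\ldots,x_7]\otimes K[x_0,\ldots,x_7].
\]

On the chart $x_a\ne0$ we have $\bT\cong\Spec K\times\mathbb A^7$, and changes of chart preserve weight. So $\pi_j\cO_{\bS}$ vanishes for $j>2$, and has a finite decreasing filtration by total weight, with
\begin{equation}
\label{eqgr}
\gr\pi_j\cO_{\bS}\cong\textstyle\bigoplus_{m}H_j(K\otimes K)^m\otimes\cO_Y(-m).
\end{equation}
Here $m$ runs over bidegrees with $(0,0)\le m\le(4,4)$. The line bundle $\cO(n)$ on $\PP^7$ has no higher cohomology for $n\ge-7$. Therefore
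\begin{equation}
\label{eqvan}
H^q\bigl(S,\pi_j\cO_{\bS}\otimes\cO(n)\bigr)=0\qquad\text{for $q\ge1$, $j\ge0$ and $n\ge(-3,-3)$.}
\end{equation}
\end{dfn}

\subsection{A complex which extends over each factor}
\label{s32}

\begin{dfn}
\label{dfnC}
Put $v=\binom tu$, $h=\binom fg$ and $w=(u,-t)$, so that
\[
wv=0,\qquad dh=uv,\qquad wh=z.
\]
On $\PP^9$ let $G=[\cO(1)\xrightarrow{\,v\,}\cO(2)^2]$, in degrees $0,1$. The row $w$ defines a chain map $b:G\to\cO(3)[-1]$. For the right choice of sign, $a=(u,\pm h)$ is a cocycle of degree zero in $G\otimes\cO_{\bT}$, and $b(a)=\pm z$.

On $P$ set $G_{12}=G_1\boxtimes G_2$ and $\beta=b_1\boxtimes b_2:G_{12}\to\cO(3,3)[-2]$. Define a complex $C$ of vector bundles $C^0,\ldots,C^4$ on $S$ by
\begin{equation}
\label{eqC}
\cO\xrightarrow{\,u_1u_2\,}\cO(1,1)\longrightarrow\cO(2,1)^2\oplus\cO(1,2)^2\longrightarrow\cO(2,2)^4\xrightarrow{\ \beta\ }\cO(3,3),
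\end{equation}
whose three middle terms are $G_{12}$. The last four terms form a complex already on $P$. The composite of the first two maps vanishes on $S$, as $u_iv_i=0$ there. We write $C^{\ge i}$ and $C^{\le i}$ for the stupid truncations.

Let $\cB$ be one of the sheaves of differential graded algebras $\cA$, $\cO_{\bT_1}\boxtimes\cO_{T_2}$ and $\cO_{T_1}\boxtimes\cO_{\bT_2}$ on $P$, where $\cO_{\bT_i}$ means the Koszul complex. A \emph{twisted form of $C$ over $\cB$} is a differential graded $\cB$-module
\[
\textstyle\bigoplus_i C^i[-i]\otimes\cB\qquad\text{with differential}\qquad d_{\cB}+\sum_{i<j}D_{ji}.
\]
Here $D_{ji}$ is a global section of $(C^i)^*\otimes C^j\otimes\cB_{j-i-1}$, and $D_{i+1,i}$ is required to restrict on $S$ to the differential of $C$. A twisted form is filtered by the submodules with index at least $i$, and restricts on $S$ to $C$ with its filtration $C^{\ge i}$.

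Call a twisted form \emph{standard} if its part with indices $1,\ldots,4$ is the complex on $P$ above, tensored with $\cB$. A standard twisted form is determined by its column $D_{10},\ldots,D_{40}$. This amounts to:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] a global cocycle $\alpha$ of degree zero in $G_{12}\otimes\cB$, whose first component restricts to $u_1u_2$ on $S$; and
\item[(b)] a global section $\gamma$ of $\cB_3(3,3)$ with $d\gamma=\pm\beta(\alpha)$.
\end{itemize}
\end{dfn}

\begin{lem}
\label{lemsep}
The complex $C$ has twisted forms over $\bT_1\times T_2$ and over $T_1\times\bT_2$.
\end{lem}

\begin{proof}
The cocycle $a_1\boxtimes a_2$ in $G_{12}\otimes\cA$ has $\beta(a_1\boxtimes a_2)=\pm z_1z_2$. The element $z_1z_2$ maps to zero in both quotient algebras. So we may take $\alpha$ to be the image of $a_1\boxtimes a_2$, and $\gamma=0$.
\end{proof}

\begin{thm}
\label{thmlift}
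There is no $\tilde C\in D(\bS)$ with $\tilde C\vert_S\cong C$.
\end{thm}

\subsection{The scheme $X$ and its obstruction theory}
\label{s33}

\begin{dfn}
\label{dfnX}
Let $B=(\PP^1)^4$. For $0\le i\le4$ let $N_i=\cO(-2,\ldots,-2,0,\ldots,0)$, with $i$ entries $-2$, and put $M_i=N_i[i]$. A generator of $H^1(\PP^1,\cO(-2))$ on the $i$th factor gives a map $\mu_i:M_{i-1}\to M_i$. By the K\"unneth formula, $R\Gamma(B,M_i)\cong\C$, and each $\mu_i$ is an isomorphism on $R\Gamma$.

Let $\cV$ on $S\times B$ be the cone of
\begin{equation}
\label{eqV}
\textstyle\bigoplus_{i=1}^4C^{\ge i}\boxtimes M_{i-1}\longrightarrow\bigoplus_{i=0}^4C^{\ge i}\boxtimes M_i.
\end{equation}
On the $i$th summand, this map is the inclusion into $C^{\ge i-1}\boxtimes M_{i-1}$ minus the map $\mathrm{id}\boxtimes\mu_i$ to $C^{\ge i}\boxtimes M_i$.

Keeping only the summands with index $>i$ on the left and $\ge i$ on the right filters $\cV$. The $i$th graded piece is the cone of $C^{\ge i+1}\boxtimes M_i\to C^{\ge i}\boxtimes M_i$, which is $C^i\boxtimes N_i$. So $\cV$ is a vector bundle, of rank $11$. When we push \eqref{eqV} forward to $S$, the maps $\mathrm{id}\boxtimes\mu_i$ become isomorphisms. So the pushforward of $\cV$ is $C^{\ge0}=C$.

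Define $X=\PP(\cV)$, the bundle of rank one quotients, with tautological line bundle $\cL$ and projection $p:X\to S$. Then $p$ is smooth and projective of relative dimension $14$, and $X$ is irreducible of dimension $28$. We have
\begin{equation}
\label{eqpush}
p_*\cO_X\cong\cO_S,\qquad p_*\cL\cong C.
\end{equation}
\end{dfn}

The next theorem is Theorem \ref{main2}.

\begin{thm}
\label{thmC}
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] The scheme $X$ has a perfect obstruction theory of rank $26$, with $[X]^\vir\ne0$ in $A_{26}(X)_{\mathbb Q}$.
\item[{\bf(b)}] Every enhancement of $X$ has virtual dimension at most $25$.
\end{itemize}
\end{thm}

\section{Proofs of main theorems in \S\ref{s2} and \S\ref{s3}}
\label{s4}

\subsection{Proof of Theorem \ref{thmA}}
\label{s41}

As in Sch\"urg \cite{Schu}, we build the enhancement along its Postnikov tower. The difference is that we never try to extend $E$ to the successive thickenings. We keep only a map from $E$ to the restriction of their cotangent complexes.

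We use two facts from Lurie \cite[\S7.4]{Luri}. For a map $A\to A'$ of connective commutative algebras with cone $c$, there is a canonical map $\epsilon:A'\otimes_Ac\to\LL_{A'/A}$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(L1)] If $c$ is $m$-connective, then the fibre of $\epsilon$ is $2m$-connective \cite[Th.~7.4.3.12]{Luri}.
\item[(L2)] Suppose $A$ is the square-zero extension of $A'$ defined by a map $\eta:\LL_{A'}\to c$. Then $\eta$ factors through a map $\theta:\LL_{A'/A}\to c$, and $\theta\circ\epsilon$ is the multiplication map $A'\otimes_Ac\to c$.
\end{itemize}
The hypothesis on $X$ enters as follows. If $J\in D(X)$ is $4$-connective with coherent cohomology, then $E^\vee\otimes J$ is $3$-connective. Hence
\begin{equation}
\label{eqhom}
\Hom(E,J)=H^0(X,E^\vee\otimes J)=0.
\end{equation}

We will construct derived schemes $X=\bX_0\to\bX_1\to\cdots$, with $\bX_n$ the $n$-truncation of $\bX_{n+1}$. Writing $L_n=\LL_{\bX_n}\vert_X$, we also construct maps $\psi_n:E\to L_n$ such that $\psi_0=\phi$, each $\psi_{n+1}$ lifts $\psi_n$, and the cone $Q_n$ of $\psi_n$ is $(n+2)$-connective.

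Suppose $\bX_n,\psi_n$ are given. Let $M=\pi_{n+2}Q_n$, a coherent sheaf, and let $\tau:Q_n\to M[n+2]$ be the truncation map. The composite $L_n\to Q_n\to M[n+2]$ is adjoint to a map $\eta:\LL_{\bX_n}\to M[n+2]$. Let $\bX_{n+1}$ be the square-zero extension which $\eta$ defines. It has $n$-truncation $\bX_n$, and $\pi_{n+1}\cO_{\bX_{n+1}}=M$.

Put $R=\LL_{\bX_n/\bX_{n+1}}\vert_X$, so that $L_{n+1}$ is the fibre of $L_n\to R$. By (L1), the homotopy sheaves of $R$ in degrees at most $n+3$ agree with those of
\[
\bigl(\cO_X\otimes_{\cO_{\bX_{n+1}}}M\bigr)[n+2].
\]
The fibre of $\cO_{\bX_{n+1}}\to\cO_X$ is $1$-connective, so the tensor product has $\pi_0=M$ and $\pi_1=0$. Thus $R$ is $(n+2)$-connective and $\pi_{n+3}R=0$. By (L2), the map $\theta:R\to M[n+2]$ is an isomorphism on $\pi_{n+2}$. So its fibre $J$ is $(n+4)$-connective.

We now have a commutative square
\[
\begin{array}{ccc}
L_n&\longrightarrow&R\\
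\big\downarrow&&\big\downarrow{\scriptstyle\theta}\\
Q_n&\xrightarrow{\ \tau\ }&M[n+2].
\end{array}
\]
The left arrow has cone $E[1]$, and the right arrow has cone $J[1]$. So the obstruction to a diagonal filler $\lambda:Q_n\to R$ lies in $\Hom(E[1],J[1])$, which is zero by \eqref{eqhom}.

Choose a filler $\lambda$. It induces a map $\psi_{n+1}:E\to L_{n+1}$ from the fibre of $L_n\to Q_n$ to the fibre of $L_n\to R$. This lifts $\psi_n$, and its cone $Q_{n+1}$ is the fibre of $\lambda$. Since $\theta\lambda=\tau$, the map $\lambda$ is an isomorphism on $\pi_{n+2}$. As $\pi_{n+3}R=0$, it follows that $Q_{n+1}$ is $(n+3)$-connective. This completes the induction.

Let $\bX$ have structure sheaf $\varprojlim\cO_{\bX_n}$. Its $n$-truncation is $\bX_n$. By (L1) the cone of $\LL_{\bX}\vert_X\to L_n$ is $(n+2)$-connective, so $\LL_{\bX}\vert_X=\varprojlim L_n$. The $\psi_n$ therefore define a map $E\to\LL_{\bX}\vert_X$ over $\LL_X$. It is an isomorphism on $\pi_j$ for $j\le n$ and all $n$, and so is an equivalence. Hence $\bX$ is quasi-smooth and induces $\phi$. \qed

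\subsection{Proof of Theorem \ref{thmB}}
\label{s42}

For (a), every coherent sheaf on $X$ is a quotient of a finite sum of line bundles $\cO(-a)$ with $a>0$. So $\LL_X$ is represented by a complex $\cdots\to E^{-2}\to E^{-1}\to E^0$ of such sums. The inclusion of the subcomplex $E=[E^{-1}\to E^0]$ is a perfect obstruction theory, and $\det E\cong\cO(d)$ for some $d$. If $d=0$, add to $E^{-1}$ a summand $\cO(-1)$ on which the differential and $\phi$ are zero.

For (b), let $\nu:Z\to X$ be a resolution of a three-dimensional projective subvariety. Then $H=\nu^*\cO(1)$ is nef and big. The Kawamata--Viehweg theorem \cite[Th.~4.3.1]{Laza} gives $H^q(Z,H^{-a})=0$ for $q<3$ and $a>0$. Thus $H^1(Z,\nu^*E^0)=H^2(Z,\nu^*E^{-1})=0$, and so
\begin{equation}
\label{eqH1}
H^1(Z,\nu^*E)=0.
\end{equation}

Suppose $E\cong\LL_{\bX}\vert_X$ for an enhancement $\bX$. The perfect complex $\LL_{\bX}$ has a determinant line bundle on $\bX$, by \cite[\S3]{STV}, and this restricts to $\cO(d)$ on $X$. It is classified by a morphism $\bX\to B\mathbb G_m$. The cotangent complex of $B\mathbb G_m$ is $\cO[-1]$. So differentiating $Z\to\bX\to B\mathbb G_m$ gives maps
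\[
\cO_Z[-1]\longrightarrow\LL_{\bX}\vert_Z\cong\nu^*E\longrightarrow T^*Z,
\]
whose composite is the Atiyah class $d\cdot c_1(H)\in H^1(Z,T^*Z)$. The first map is zero by \eqref{eqH1}. But $d\ne0$, and $c_1(H)\ne0$ as $H^3>0$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thmlift}}
\label{s43}

Suppose $\tilde C\in D(\bS)$ has $\tilde C\vert_S\cong C$. We identify $D(\bS)$ with the derived category of quasi-coherent differential graded $\cA$-modules on $P$.

\subsubsection{An extension of $C$ is a twisted form}

We first construct a sequence $0=\tilde C^{\ge5}\to\tilde C^{\ge4}\to\cdots\to\tilde C^{\ge0}\to\tilde C$ which restricts on $S$ to the filtration $C^{\ge i}$, and has graded pieces $C^i[-i]\otimes\cA$.

Given $\tilde C^{\ge i+1}\to\tilde C$, let $Q$ be its cone, so that $Q\vert_S\cong C^{\le i}$. The fibre of $Q\to Q\vert_S$ is an extension of the complexes $C^{\le i}\otimes\pi_j\cO_{\bS}[j]$ for $j=1,2$. After tensoring with $(C^i)^*$, these are complexes in degrees less than $i$, whose terms have no higher cohomology by \eqref{eqvan}. So their hypercohomology in degree $i+1$ is zero. Hence the inclusion $C^i[-i]\to C^{\le i}$ lifts to a map $C^i[-i]\otimes\cA\to Q$. Define $\tilde C^{\ge i}$ to be the pullback of $\tilde C\to Q$ along this map.

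The cone of $\tilde C^{\ge0}\to\tilde C$ restricts to zero on $S$. It is therefore zero, as $\cO_{\bS}$ is a finite extension of $\cO_S$-modules.

Next, suppose inductively that $\tilde C^{\ge i+1}$ is represented by a module of the shape in Definition \ref{dfnC}, with indices $i+1,\ldots,4$. The connecting map $C^i[-i]\otimes\cA\to\tilde C^{\ge i+1}[1]$ is a class in the hypercohomology of $(C^i)^*\otimes\tilde C^{\ge i+1}$. This is a bounded complex on $P$ whose terms are sums of line bundles $\cO(n)$ with $n\ge(-6,-6)$. These have no higher cohomology. So the class is represented by a global cocycle $(D_{ji})_{j>i}$, and $\tilde C^{\ge i}$ has the required shape. On $S$ the component $D_{i+1,i}$ is the connecting map between adjacent graded pieces, which is the differential of $C$.

Thus $C$ has a twisted form over $\cA$.

\subsubsection{There is no twisted form over $\cA$}

The entries of the $D_{ji}$ lie in $\Gamma$, with bidegrees read off from \eqref{eqC}. Since $d$ is injective on the weight $2$ part of $K_1$, and $K_1$ has no part of smaller weight, we have:
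\begin{itemize}
\item[$(*)$] The only cycle in $\Gamma_1$ of bidegree $(1,1)$, $(2,1)$ or $(1,2)$ is zero. The only cycle in $\Gamma_2$ of bidegree $(2,2)$ is zero.
\end{itemize}

The entries of $D_{i+1,i}$ have bidegree at most $(1,1)$, and no nonzero form of such a bidegree vanishes on $S$. So the $D_{i+1,i}$ are exactly the matrices in \eqref{eqC}. In particular $D_{32}D_{21}=0$ and $D_{43}D_{32}=0$. As the total differential squares to zero, the entries of $D_{31}$ and $D_{42}$ are cycles. They lie in $\Gamma_1$ and have bidegrees $(1,1)$, $(2,1)$ or $(1,2)$, so they vanish by $(*)$. Then $D_{41}$ is a cycle in $\Gamma_2$ of bidegree $(2,2)$, and vanishes too. Hence the twisted form is standard, and is given by a pair $(\alpha,\gamma)$.

The difference $\alpha-a_1\boxtimes a_2$ is a cocycle in $G_{12}\otimes\cA$ whose first component is zero. So its second component consists of cycles in $\Gamma_1$ of bidegrees $(2,1)$ and $(1,2)$, and is zero by $(*)$. Its third component then consists of cycles in $\Gamma_2$ of bidegree $(2,2)$, and is zero as well. Thus $\alpha=a_1\boxtimes a_2$, and
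\[
d\gamma=\pm\beta(\alpha)=\pm z_1z_2.
\]
But $z$ is nonzero in $H_1(K)$, so $z_1z_2$ is nonzero in $H_2(\Gamma)$ by the K\"unneth formula. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thmC}}
\label{s44}

\subsubsection{Theorem \ref{thmC}(a): the obstruction theory}

The construction \eqref{eqV} uses only a filtered complex with graded pieces $C^i[-i]$, and it commutes with base change. Apply it to the two twisted forms of Lemma \ref{lemsep}. We get vector bundles on $\bT_1\times T_2\times B$ and on $T_1\times\bT_2\times B$ which restrict to $\cV$. Their projectivizations extend $p$ to smooth morphisms over $\bT_1\times T_2$ and over $T_1\times\bT_2$.

Proposition \ref{prop1} now gives a perfect obstruction theory on $X$ of rank $12+14=26$, with $[X]^\vir=p^*[S]^\vir$. Pullback along a projective bundle is injective on rational Chow groups, and $p$ is a composite of projective bundles. As $[S]^\vir\ne0$, we have $[X]^\vir\ne0$.

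\subsubsection{Theorem \ref{thmC}(b): the homotopy sheaves of an enhancement}

Let $\bX$ be an enhancement of $X$. By Proposition \ref{prop2} we have $\vdim\bX\le26$. Suppose for a contradiction that $\vdim\bX=26$. We first show that $\pi_j\cO_{\bX}$ has a finite filtration with
\begin{equation}
\label{eqgrX}
\gr\pi_j\cO_{\bX}\cong p^*\gr\pi_j\cO_{\bS}.
\end{equation}

Let $U\subseteq X$ be an affine open subset lying over a standard chart $\Spec A$ of $\bS$, where $A=K\otimes K\otimes\cO(\mathbb A^{14})$. Write $\bU\subseteq\bX$ for the corresponding derived scheme, and $U_0=U_{\rm red}$. There is a morphism $\bp:\bU\to\Spec A$ with truncation $p$. Indeed, we may lift the polynomial generators of $A$. The six quadrics then vanish in $\pi_0$, and we choose null-homotopies for them.

Every such $\bp$ is smooth by Proposition \ref{prop2}. So it is flat, and induces an isomorphism
\[
\iota_{\bp}:p^*\pi_j\cO_{\bS}\vert_U\longrightarrow\pi_j\cO_{\bX}\vert_U.
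\]

Let $\bp'$ be a second such morphism. A smooth affine morphism extends uniquely up to isomorphism across a nilpotent thickening of the base. So we may identify $\bp$ with the morphism given by the natural map
\[
\varphi:A\longrightarrow A'=K\otimes K\otimes\cO(U_0),
\]
where $A'$ is graded by total weight. As $A$ is cofibrant, $\bp'$ is represented by a map of differential graded algebras $\varphi':A\to A'$.

The maps $\varphi,\varphi'$ agree on $H_0$, so their restrictions to the polynomial algebra $A_0$ are homotopic. Since $A_0\to A$ is a cofibration, we may change $\varphi'$ by a homotopy so that these restrictions are equal. For each odd generator $\xi$ of $A$, the difference $\varphi'(\xi)-\varphi(\xi)$ is then a cycle in $A'_1$. Such cycles have weight at least $3$, whereas $\xi$ has weight $2$. Thus $\varphi'-\varphi$ strictly raises weight.

It follows that $\iota_{\bp}^{-1}\circ\iota_{\bp'}$ preserves the weight filtration and is the identity on its associated graded sheaf. So the local filtrations of $\pi_j\cO_{\bX}$ agree on overlaps, and so do the local isomorphisms of graded sheaves. This proves \eqref{eqgrX}.

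Combining \eqref{eqgr}, \eqref{eqgrX} and $p_*\cO_X\cong\cO_S$, the projection formula gives
\begin{equation}
\label{eqvanX}
H^q\bigl(X,\pi_j\cO_{\bX}\otimes p^*\cO(n)\bigr)=0\qquad\text{for $q\ge1$, $j\ge0$ and $n\ge(0,0)$.}
\end{equation}

\subsubsection{Theorem \ref{thmC}(b): the enhancement is a family over $\bS$}

The obstructions to extending a line bundle from $X$ to $\bX$, along the finite Postnikov tower, lie in $H^{j+2}(X,\pi_j\cO_{\bX})$ for $j\ge1$. They vanish by \eqref{eqvanX}. So we may extend $\cL$ to a line bundle $\tilde\cL$ on $\bX$. We may also extend $p^*\cO(1,0)$ and $p^*\cO(0,1)$, and take tensor products to get extensions $\tilde\cO(n)$ of $p^*\cO(n)$. By \eqref{eqvanX}, the restriction map
\[
H^0\bigl(\bX,\tilde\cO(n)\bigr)\longrightarrow H^0\bigl(X,p^*\cO(n)\bigr)
\]
is bijective for $n\ge(0,0)$.

Surjectivity for $n=(1,0)$ and $(0,1)$ lets us lift the homogeneous coordinates. This gives a morphism $\bX\to P$ extending $X\to P$. Injectivity for $n=(2,0)$ and $(0,2)$ shows that the six quadrics defining $\bS$ pull back to zero. Choosing null-homotopies for them, we obtain a morphism $\bp:\bX\to\bS$ with truncation $p$.

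By Proposition \ref{prop2}, $\bp$ is smooth. So $\bX\times_{\bS}S$ is smooth over $S$, hence classical, and equal to $X$. Base change and \eqref{eqpush} now give
\[
(\bp_*\tilde\cL)\vert_S\cong p_*\cL\cong C.
\]
This contradicts Theorem \ref{thmlift}. Therefore $\vdim\bX\le25$. \qed

\appendix
\section{Previous work on the enhancement problem}
\label{sA}

\subsection{Algebraic geometry}

Sch\"urg, To\"en and Vezzosi \cite[\S1]{STV} show that enhancements induce obstruction theories. They expect a converse when $E\to\LL_X$ is given as a map of co-dg-Lie algebroids. Our results show that some extra structure of this kind is needed exactly from dimension three onwards, for projective schemes.

The closest earlier work is Sch\"urg \cite{Schu}, who gives conditions for an obstruction theory to be derived. He forms the square-zero extension defined by $\phi$, asks whether $E$ and $\phi$ extend to it, and repeats. The affine case of Theorem \ref{thmA} follows from his method, and the use of the Postnikov tower in \S\ref{s41} is his.

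Jiang and Thomas \cite{JiTh} encounter the obstruction to extending $E$ to this first thickening $X^\eta$. In Example \ref{exP3} this obstruction is nonzero. To see this, note that $\LL_{X^\eta}\vert_X\to\LL_X$ factors through $E$. If $E$ extended to $X^\eta$ then so would $\det E$, and the argument of \S\ref{s42} would give $c_1(\det E)=0$.

Realizing a prescribed complex as the cohomology of a vector bundle, as we do in Definition \ref{dfnX}, is an idea which goes back to Horrocks \cite{Horr}.

\subsection{Differential geometry}

For smooth manifolds, partitions of unity make coordinate changes modulo $O(s^2)$ into a sheaf \cite[Th.~2.11]{Joyc1}. Joyce \cite{Joyc2} associates a d-manifold to a complex scheme with a perfect obstruction theory, and Borisov \cite{Bori} compares d-manifolds with derived manifolds. In that setting first-order data suffices to determine a derived manifold up to equivalence. Theorem \ref{thmA} is an algebraic counterpart of the existence half of this statement, with vanishing of coherent cohomology in place of partitions of unity. Theorems \ref{thmB} and \ref{thmC} show that it fails without such a hypothesis.

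\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{ArGa} D. Arinkin and D. Gaitsgory, {\it Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015), 1--199.

\bibitem{BeFa} K. Behrend and B. Fantechi, {\it The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem{Bori} D. Borisov, {\it Derived manifolds and Kuranishi models}, arXiv:1212.1153, 2012.

\bibitem{Horr} G. Horrocks, {\it Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. 14 (1964), 689--713.

\bibitem{JiTh} Y. Jiang and R.P. Thomas, {\it Virtual signed Euler characteristics}, J. Algebraic Geom. 26 (2017), 379--397. arXiv:1408.2541.

\bibitem{Joua} J.-P. Jouanolou, {\it Une suite exacte de Mayer--Vietoris en K-th\'eorie alg\'ebrique}, pages 293--316 in Lecture Notes in Math. 341, Springer, 1973.

\bibitem{Joyc1} D. Joyce, {\it A new definition of Kuranishi space}, arXiv:1409.6908, version of October 2015.

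\bibitem{Joyc2} D. Joyce, {\it D-manifolds and d-orbifolds: a theory of derived differential geometry}, preliminary version, 2012.

\bibitem{Klei} S.L. Kleiman, {\it On the vanishing of $H^n(X,F)$ for an $n$-dimensional variety}, Proc. Amer. Math. Soc. 18 (1967), 940--944.

\bibitem{Laza} R. Lazarsfeld, {\it Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{LiTi} J. Li and G. Tian, {\it Virtual moduli cycles and Gromov--Witten invariants of algebraic varieties}, J. Amer. Math. Soc. 11 (1998), 119--174.

\bibitem{Luri} J. Lurie, {\it Higher Algebra}, version of September 2017.

\bibitem{Mano} C. Manolache, {\it Virtual pull-backs}, J. Algebraic Geom. 21 (2012), 201--245.

\bibitem{Schu} T. Sch\"urg, {\it Deriving Deligne--Mumford stacks with perfect obstruction theories}, Geom. Topol. 17 (2013), 73--92. arXiv:1005.3945.

\bibitem{STV} T. Sch\"urg, B. To\"en and G. Vezzosi, {\it Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. reine angew. Math. 702 (2015), 1--40. arXiv:1102.1150.

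\bibitem{ToVe} B. To\"en and G. Vezzosi, {\it Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. 193 (2008), no. 902.

\end{thebibliography}
\end{document}
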